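\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pra}[1]{\Pr\left\{#1\right\}}
\newcommand{\Gnm}[1]{\mathcal{G}\left(n,m,#1\right)}
\newcommand{\Gn}[1]{G\left(n,#1\right)}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}

\title{A short proof of the equivalence of\\ a random intersection graph and $G(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rybarczyk showed that for $m\ge n^3$ the random intersection graph $\Gnm{p}$ and a graph $\Gn{\hat p}$ with independent edges are equivalent with respect to monotone properties. We give a short elementary proof of this theorem in its whole range, including $m=n^3$, and of its sharper versions. The edges are revealed one at a time, and a single inequality bounds the conditional probability of the next edge by a weighted count of common neighbours.
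\end{abstract}

{\bfseries keywords:} random intersection graph, equivalence, monotone properties, coupling

\section{Introduction}\label{SecIntro}

Let $\V$ be a set of $n$ vertices and $\W$ a set of $m$ features. Every vertex chooses every feature with probability $p$, all choices being independent. The random intersection graph $\Gnm{p}$, introduced by Karo\'nski, Scheinerman and Singer-Cohen \cite{KSS}, joins two vertices when they have chosen a common feature. Thus, if $V(w)$ denotes the set of vertices which have chosen $w$, the graph is the union of the cliques on the sets $V(w)$, $w\in\W$.

When $m$ is large, most of the cliques that contribute any edge are single edges, and one expects $\Gnm{p}$ to resemble the graph $\Gn{\hat p}$ whose edges appear independently with a suitable probability $\hat p$. For $m=n^\alpha$ and $\alpha>6$ this was proved in total variation by Fill, Scheinerman and Singer-Cohen \cite{FSS}, who suggested that an equivalence persists down to $\alpha=3$. Rybarczyk \cite{R} established it for monotone properties and $\alpha\ge 3$. Her proof extends a coupling of Kim \cite{Kim}. It passes to multipartite hypergraphs, treats triangles in four ranges of density by means of matchings and urn models, and then handles cliques on four and five vertices inductively.

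Convergence in total variation was later obtained by Kim, Lee and Na \cite{KLN} for $m\gg n^4$, and by Brennan, Bresler and Nagaraj \cite{BBN} for $m\gg n^3$, with an additional logarithmic factor for edge probabilities close to one. (According to \cite{BBN}, the latter result was found independently by Bubeck, R\'acz and Richey.) The proof in \cite{BBN} iterates a second moment estimate for a planted clique. These results give another route to the case $\alpha>3$, but they do not reach $m=n^3$.

The purpose of this article is a short proof for all $m\ge n^3$. As in \cite{FSS,R,KLN}, we first make the cliques independent. The cliques with two vertices then form a graph $\Gn{q}$, and the whole difficulty is to fit the larger cliques into a graph with a slightly larger edge probability. We reveal the edges of the union one at a time, but never reveal which clique has produced an edge. Seeing an edge raises the bound on the probability of a clique through it by a factor of only $1/q$, because this edge could have appeared on its own. It follows that the next edge has conditional probability close to $q$, unless its ends have too many common neighbours. This last event can be estimated in the graph with independent edges, by one application of Chernoff's bound.

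The ingredients have precedents. Comparing a random set with a product measure through successive conditional probabilities is classical (see \cite{LSS}), and it was applied to random geometric graphs in \cite{LMSY}. Riordan \cite{Riordan} embeds a random hypergraph among the cliques of $\Gn{\hat p}$ by testing cliques one at a time, and he also controls the history through the independent model under construction. We test edges instead of cliques. The factor $1/q$ per edge is a finite energy estimate of the kind used in percolation. It occurs in the likelihood ratios of \cite{KLN} and in the posterior law of added triangles in \cite{BGP}. Counts of common neighbours appear already in the appendix of \cite{R}. We have not seen these ideas combined as in Lemma~\ref{LemExposure} below, which treats all clique sizes and densities together.

Section~\ref{SecResult} contains the statements and Section~\ref{SecAux} three standard facts. The coupling is constructed in Section~\ref{SecCoupling}, and the theorems are deduced in Section~\ref{SecProof}. Limits refer to $n\to\infty$, and inequalities between sequences are claimed for large $n$. For $x\ge1$ we let $\Gn{x}$ be the complete graph.

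\section{Result}\label{SecResult}

A graph property is \emph{increasing} if it is preserved by adding edges, and \emph{monotone} if it or its complement is increasing. Put
\[
\lambda=mp^2,\qquad q=q(p)=1-\exp\left(-mp^2(1-p)^{n-2}\right).
\]
We work in the range
\begin{equation}\label{Range}
m\ge n^3,\qquad n\lambda\to\infty,\qquad \lambda=O(\ln n).
\end{equation}

\begin{tw}\label{ThmMain}
Let $m\ge n^3$, let $a\in[0,1]$, and let $\A$ be a monotone property.
\begin{itemize}
\item[(i)] Assume \eqref{Range}. If $\Pra{\Gn{(1+\eps)q}\in\A}\to a$ for every nonnegative sequence $\eps\to0$, including $\eps\equiv0$, then
\[
\Pra{\Gnm{p}\in\A}\to a.
\]
\item[(ii)] Let $n\hat p\to\infty$ and $\limsup\hat p<1$. Put
\[
p_1=\sqrt{-\frac{\ln\left(1-\frac{\hat p}{1+\eps}\right)}{m}},\qquad
p_2=\sqrt{-\frac{\ln(1-\hat p)}{(1-\eps)m}}.
\]
If $\Pra{\Gnm{p_i}\in\A}\to a$ for $i=1,2$ and every nonnegative sequence $\eps\to0$, then
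\[
\Pra{\Gn{\hat p}\in\A}\to a.
\]
\end{itemize}
\end{tw}

This contains the main result of \cite{R}, which is Theorem~2 there. In that theorem $m=n^\alpha$ with $\alpha\ge3$. Its part (i) assumes that $p=O(\sqrt{\ln n/m})$ and that $nm^{1/3}p$ is bounded away from zero, and tends to infinity if $\alpha=3$. Its part (ii) makes the same two lower bound assumptions on $n^2m^{-1/3}\hat p$. They imply $n\lambda\to\infty$ and $n\hat p\to\infty$, respectively, since
\[
n\lambda=\frac{m^{1/3}}{n}\left(nm^{1/3}p\right)^2,\qquad
n\hat p=\frac{m^{1/3}}{n}\left(n^2m^{-1/3}\hat p\right).
\]

The same coupling gives the next statement. It contains the two sharper results of \cite{R} (Theorems~3 and~4), in which $c=30$ and $c=90$.

\begin{tw}\label{ThmSharp}
Let $m=n^\alpha$ with $\alpha>10/3$, and assume \eqref{Range}. Let $c>0$ be any constant and let $\hat p_+\ge q+c\sqrt[3]{mp^3}$. If a monotone property $\A$ satisfies
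\[
\Pra{\Gn{q}\in\A}\to a\quad\text{and}\quad\Pra{\Gn{\hat p_+}\in\A}\to a,
\]
then $\Pra{\Gnm{p}\in\A}\to a$.
\end{tw}

\section{Auxiliary definitions and facts}\label{SecAux}

\subsection{Coupling}

For random graphs on $\V$ we write $G_1\preccurlyeq G_2$ if
\[
\Pra{G_1\in\A}\le\Pra{G_2\in\A}+o(1)
\]
for every increasing property $\A$. This relation is transitive. It holds whenever the graphs can be coupled so that $G_1\subseteq G_2$ with probability $1-o(1)$. In particular, $\Gn{x}\preccurlyeq\Gn{x'}$ for $x\le x'$. Applying the definition to $\A$ or to its complement, we obtain the following.

\begin{fact}\label{FactSandwich}
Let $G_-\preccurlyeq G\preccurlyeq G_+$ and let $\A$ be monotone. If $\Pra{G_-\in\A}$ and $\Pra{G_+\in\A}$ both tend to $a$, then so does $\Pra{G\in\A}$.
\end{fact}

\subsection{Poisson approximation}

The only result that we quote is the classical bound below, see \cite[(1.23)]{BHJ}.

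\begin{fact}\label{FactPoisson}
The total variation distance between $\Bin(m,P)$ and $\Po(mP)$ is at most $P$. Equivalently, variables with these distributions can be coupled so that they differ with probability at most $P$.
\end{fact}

\subsection{Chernoff's bound}

\begin{fact}\label{FactChernoff}
Let $X$ be a sum of independent random variables with values in $[0,1]$. If $\E X\le\mu$ and $0<\mu\le t$, then $\Pra{X\ge t}\le(\ee\mu/t)^t$.
\end{fact}

\begin{proof}
Let $s=t/\mu\ge1$. Since $s^x\le1+(s-1)x$ on $[0,1]$, we have $\E s^X\le\ee^{(s-1)\mu}\le\ee^t$. Now apply Markov's inequality to $s^X$.
\end{proof}

\section{Coupling of $\Gnm{p}$ and $\Gn{\hat p}$}\label{SecCoupling}

Given $r_2,\dots,r_K\in[0,1]$, let $\HH=\HH(r_2,\dots,r_K)$ be the random family which contains each $S\subseteq\V$ with $2\le|S|\le K$ independently with probability $r_{|S|}$. Let $G\HH$ be the union of the cliques on the members of $\HH$. We identify a graph with its set of edges.

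\subsection{Relation between $\Gnm{p}$ and $G\HH$}

The first step is the usual Poissonisation, as in \cite{FSS,R,KLN}. We include its proof.

\begin{lem}\label{LemPoisson}
Let $0<p<1$, $2\le K\le n$ and $r_k=1-\exp(-mp^k(1-p)^{n-k})$. Then $\Gnm{p}$ and $G\HH$ can be coupled so that they differ with probability at most
\[
(np)^2+m(np)^{K+1}.
\]
\end{lem}

\begin{proof}
The probability that $|V(w)|>K$ for some $w$ is at most $m\binom{n}{K+1}p^{K+1}$. Outside this event all edges come from the features with $2\le|V(w)|\le K$. Their number $M$ has distribution $\Bin(m,P)$ with $P\le\binom n2p^2$. Given $M$, their sets $V(w)$ are independent, and each equals $S$ with probability $p^{|S|}(1-p)^{n-|S|}/P$.

By Fact~\ref{FactPoisson} we may replace $M$ by a $\Po(mP)$ variable at the cost of an event of probability at most $P$. After this change the numbers of occurrences of the different sets $S$ are independent Poisson variables with means $mp^{|S|}(1-p)^{n-|S|}$. So the sets which occur form a copy of $\HH$.
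\end{proof}

\subsection{Coupling of $G\HH$ and a graph with independent edges}

In the next lemma the probabilities $r_k$ are arbitrary.

\begin{lem}\label{LemExposure}
Let $\HH=\HH(r_2,\dots,r_K)$ with $r_2=q>0$. Suppose that $y\ge4n$ and
\begin{equation}\label{Condition}
q+\sum_{j=1}^{K-2}r_{j+2}\,q^{-\binom j2}y^j\le q_+\le2q.
\end{equation}
Then there is a coupling in which $G\HH\subseteq\Gn{q_+}$ except with probability at most $n^2(4\ee n/y)^{yq^2}$.
\end{lem}

\begin{proof}
Write $G=G\HH$ and fix any ordering of the pairs of vertices. For a pair $e$, let $G_{<e}$ be the set of edges of $G$ which precede $e$.

\medskip\noindent\emph{The probability of a clique.}
Fix $e=uv$ and a value $g$ of $G_{<e}$ of positive probability. Give each pair $f$ the weight
\[
z_f=\begin{cases}
1/q&\text{if $f$ precedes $e$ and $f\in g$;}\\
0&\text{if $f$ precedes $e$ and $f\notin g$;}\\
1&\text{if $f$ does not precede $e$.}
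\end{cases}
\]
We claim that every $S\supseteq e$ with $|S|\le K$ satisfies
\begin{equation}\label{Key}
\Pra{S\in\HH\mid G_{<e}=g}\le r_{|S|}\prod_{f\in\binom S2}z_f.
\end{equation}
Let $F$ be the set of pairs inside $S$ which precede $e$. If $F\not\subseteq g$, both sides are zero. Otherwise let $B$ be the event that $G$ agrees with $g$ on all pairs which precede $e$ and do not lie inside $S$. No subset of $S$ contains such a pair, so $B$ is independent of which subsets of $S$ belong to $\HH$. Hence
\begin{align*}
\Pra{S\in\HH,\ G_{<e}=g}&\le\Pra{S\in\HH,\ B}=r_{|S|}\Pra{B},\\
\Pra{G_{<e}=g}&\ge\Pra{F\subseteq\HH,\ B}=q^{|F|}\Pra{B}.
\end{align*}
Dividing the first line by the second gives \eqref{Key}.

\medskip\noindent\emph{The probability of an edge.}
Put
\[
\pi_e(g)=\Pra{e\in G\mid G_{<e}=g},\qquad Y_e(g)=\sum_{x\in\V\setminus e}z_{ux}z_{vx}.
\]
We have $e\in G$ only if $e\cup T\in\HH$ for some $T\subseteq\V\setminus e$. Sum \eqref{Key} over these sets, using $z_e=1$ and bounding the weight of each pair inside $T$ by $1/q$. This gives
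\[
\pi_e(g)\le q+\sum_{j=1}^{K-2}r_{j+2}\,q^{-\binom j2}\sum_{|T|=j}\ \prod_{x\in T}z_{ux}z_{vx}
\le q+\sum_{j=1}^{K-2}r_{j+2}\,q^{-\binom j2}Y_e(g)^j.
\]
By \eqref{Condition},
\begin{equation}\label{Good}
Y_e(g)\le y\quad\Longrightarrow\quad\pi_e(g)\le q_+.
\end{equation}
The formula for $Y_e(g)$ makes sense for every set $g$ of pairs preceding $e$, and it is increasing in $g$.

\medskip\noindent\emph{The coupling.}
Let $U_e$ be independent and uniform on $(0,1)$. Go through the pairs in order, and put
\[
e\in G\iff U_e\le\pi_e(G_{<e}),\qquad e\in G^+\iff U_e\le q_+.
\]
Then $G$ is distributed as $G\HH$ and $G^+$ as $\Gn{q_+}$. Suppose that $G\not\subseteq G^+$, and let $e$ be the first pair in $G\setminus G^+$. Then $\pi_e(G_{<e})>q_+$ and $G_{<e}\subseteq G^+_{<e}$. So \eqref{Good} yields
\[
Y_e(G^+_{<e})\ge Y_e(G_{<e})>y.
\]

It remains to estimate this event for a fixed $e$. When the weights are computed from $G^+_{<e}$, the variables $qz_f$ are independent, lie in $[0,1]$, and have means at most $q_+\le2q$. Thus $q^2Y_e(G^+_{<e})$ is a sum of $n-2$ independent variables in $[0,1]$, and its mean is at most $4nq^2$. By Fact~\ref{FactChernoff} it exceeds $yq^2$ with probability at most $(4\ee n/y)^{yq^2}$. A union bound over $e$ completes the proof.
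\end{proof}

\subsection{Main coupling lemma}

What is left is to choose $y$ and $K$.

\begin{lem}\label{LemMain}
Assume \eqref{Range}, and put
\[
y=n^{10/9}+20q^{-2},\qquad q_+=q+4mp^3y.
\]
Then
\begin{equation}\label{Error}
q_+/q=1+O\left(n^{-1/3}+(n\lambda)^{-3/2}\right)=1+o(1)
\end{equation}
and
\[
\Gn{q}\preccurlyeq\Gnm{p}\preccurlyeq\Gn{q_+}.
\]
\end{lem}

\begin{proof}
We have
\begin{equation}\label{Basic}
p\le\lambda^{1/2}n^{-3/2}\qquad\text{and}\qquad 1/q\le1+2/\lambda.
\end{equation}
The first bound is just $m\ge n^3$. It gives $np\to0$, so $(1-p)^{n-2}\ge1/2$, and the second bound follows from $1-\ee^{-x}\ge x/(1+x)$. Therefore
\[
\frac{q_+-q}{q}=\frac{4\lambda py}{q}
\le4(\lambda+2)\lambda^{1/2}n^{-7/18}+80(\lambda+2)^3(n\lambda)^{-3/2}.
\]
As $\lambda=O(\ln n)$, this proves \eqref{Error}.

Let $r_k$ be as in Lemma~\ref{LemPoisson}, so that $r_2=q$, and let
\[
K=\begin{cases}
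3&\text{for }\lambda\le n^{-5/9};\\
4&\text{for }n^{-5/9}<\lambda\le n^{-2/9};\\
6&\text{for }\lambda>n^{-2/9}.
\end{cases}
\]
By \eqref{Basic},
\[
m(np)^{K+1}=n^2\lambda(np)^{K-1}\le\lambda^{(K+1)/2}n^{(5-K)/2}.
\]
The right-hand side equals $\lambda^2n$, $\lambda^{5/2}n^{1/2}$ or $\lambda^{7/2}n^{-1/2}$, respectively, and in each case it tends to zero. By Lemma~\ref{LemPoisson} it is therefore enough to prove $\Gn{q}\preccurlyeq G\HH\preccurlyeq\Gn{q_+}$. The first relation is immediate, since the two-element members of $\HH$ form a copy of $\Gn{q}$.

For the second we check \eqref{Condition}. The inequality $q_+\le2q$ follows from \eqref{Error}. The sum in \eqref{Condition} has at most four terms. As $r_k\le mp^k$, its $j$-th term is at most
\[
mp^3y\left(py\,q^{-j/2}\right)^{j-1}.
\]
For $j=1$ this equals $mp^3y$, which settles the case $K=3$. For $K=4$ and $K=6$ it suffices to show that $py\le q^{(K-2)/2}$, since then every term is at most $mp^3y$. Here $\lambda>n^{-5/9}$, so \eqref{Basic} gives $y=O(n^{10/9})$ and $py=O(\lambda^{1/2}n^{-7/18})$. Hence
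\begin{align*}
py/q&=O\left(\lambda^{-1/2}n^{-7/18}\right)=O\left(n^{-1/9}\right)&&\text{for }K=4,\\
py/q^2&=O\left((\lambda^{1/2}+\lambda^{-3/2})\,n^{-7/18}\right)=O\left(n^{-1/18}\right)&&\text{for }K=6,
\end{align*}
as required.

So Lemma~\ref{LemExposure} applies. Since $y\ge n^{10/9}$ and $yq^2\ge20$, its coupling fails with probability at most $n^2(4\ee n^{-1/9})^{20}=o(1)$.
\end{proof}

\section{Proof of the theorems}\label{SecProof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
(i) By \eqref{Error} we may use the hypothesis with $\eps=0$ and with $\eps=q_+/q-1$. The conclusion follows from Lemma~\ref{LemMain} and Fact~\ref{FactSandwich}.

(ii) Take $\eps=n^{-1/4}+(n\hat p)^{-1}$, which tends to zero. Both $mp_1^2$ and $mp_2^2$ are $\Theta(\hat p)$, so $p_1$ and $p_2$ satisfy \eqref{Range}. For $p=p_1$ the error term in \eqref{Error} is $o(\eps)$, whence
\[
q_+(p_1)\le(1+\eps)q(p_1)\le(1+\eps)\left(1-\exp(-mp_1^2)\right)=\hat p.
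\]
Moreover $np_2=O(n^{-1/2})$, so $(1-p_2)^{n-2}\ge1-np_2\ge1-\eps$ and
\[
q(p_2)\ge1-\exp\left(-(1-\eps)mp_2^2\right)=\hat p.
\]
Lemma~\ref{LemMain} now gives $\Gnm{p_1}\preccurlyeq\Gn{\hat p}\preccurlyeq\Gnm{p_2}$, and Fact~\ref{FactSandwich} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSharp}]
By \eqref{Basic} and \eqref{Range} we have $\lambda/q^2\le(\lambda+2)^2/\lambda=O(n)$. Thus
\[
\frac{q_+-q}{\sqrt[3]{mp^3}}=4m^{-1/3}\lambda y=O\left(m^{-1/3}n^{10/9}\ln n\right)=o(1)
\]
for $\alpha>10/3$. So $q_+\le\hat p_+$, and we apply Lemma~\ref{LemMain} and Fact~\ref{FactSandwich}.
\end{proof}

We end with two remarks on the range of the argument. First, the main coupling lemma in the arXiv version of \cite{R} requires $p=o(n^{-1}m^{-1/6})$, which for $m=n^3$ means $\lambda=o(1)$. For larger $\lambda$, features chosen by six vertices can no longer be ignored. Above they are covered simply by taking $K=6$.

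Second, for dense graphs the method goes below $\alpha=3$. Let $m=n^\alpha$ with $\alpha>2$, and let $\lambda=\Theta(1)$. Then $q=\Theta(1)$ and $np=O(n^{1-\alpha/2})$, so the error in Lemma~\ref{LemPoisson} is $o(1)$ for a large constant $K$. With $y=20n$ the sum in \eqref{Condition} is $O(np)$, and the coupling of Lemma~\ref{LemExposure} fails with probability at most $n^2(\ee/5)^{20nq^2}=o(1)$. Hence
\[
\Gn{q}\preccurlyeq\Gnm{p}\preccurlyeq\Gn{q+O(np)},
\]
and the implication in Theorem~\ref{ThmMain}(i) holds here too. For $2<\alpha<3$ this happens although $\Gnm{p}$ is at total variation distance $1-o(1)$ from the graph with independent edges of the same density \cite{BBN}.

\end{document}
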